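\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem*{main}{Theorem 13}

\newcommand{\eps}{\varepsilon}
\newcommand{\vph}{\varphi}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\claim}[2]{\medskip\noindent{\bf Claim #1.} {\it #2}\par\smallskip}

\title{Sliding colors and the 5/6 bound\\ for list-coloring line graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cranston and Rabern proved that the line graph $Q$ of a multigraph has chromatic number at most $\max\{\omega(Q),\frac{5\Delta(Q)+8}{6}\}$. We prove the same sharp bound for the list chromatic number, provided that $\Delta(Q)$ is sufficiently large. Neither term of the maximum carries an error. The proof moves a single uncolored edge through the multigraph and shows that, in a counterexample, the set of edges it reaches would never stop growing.
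\end{abstract}

\section{Overview}

Our graphs may have parallel edges but have no loops, and $\chi_\ell$ is the list chromatic number. Settling a conjecture of Rabern~\cite{R}, Cranston and Rabern~\cite{CR} proved the $\frac56$-Theorem, which states that $\chi(Q)\le\max\{\omega(Q),\frac{5\Delta(Q)+8}{6}\}$ for every line graph $Q$. For large maximum degree, we strengthen it to list coloring.

\begin{main}[List $\frac56$-Theorem]
There is a constant $\Delta_0$ such that every line graph $Q$ with $\Delta(Q)\ge\Delta_0$ satisfies
\[\chi_\ell(Q)\le\max\set{\omega(Q),\frac{5\Delta(Q)+8}{6}}.\]
\end{main}

The examples of~\cite{R,CR} show that this is sharp: a 5-cycle with all multiplicities $\mu$ has a line graph with $\Delta=3\mu-1$ and $\chi=\lceil 5\mu/2\rceil$. We do not compute $\Delta_0$, and we do not prove the list bound for smaller degrees.

The closest earlier list result of this form is also due to Cranston and Rabern~\cite{CRlist}. They proved $\chi_\ell\le\max\{\omega,\Delta-1\}$ for all claw-free graphs with $\Delta\ge69$. Kahn~\cite{K} showed that $\chi_\ell\le(1+o(1))\chi$ for line graphs, which together with the $\frac56$-Theorem gives our bound up to a factor $1+o(1)$. To remove that factor we must handle two kinds of structure with no colors to spare: thick 5-cycles, and vertices whose degree equals the list size. In bipartite graphs the latter are covered by Galvin's theorem~\cite{G} and its local form, due to Borodin, Kostochka, and Woodall~\cite{BKW}.

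The proof in~\cite{CR} relies on Kempe changes, which lists do not allow. We instead let an uncolored edge take the color of a neighbor. This way of recoloring goes back to Bollob\'as and Harris~\cite{BH}; see also~\cite{CH,Ko}. Our growth argument is in the spirit of those used for multi-step Vizing chains~\cite{B,GP}. Besides standard facts on matchings and flows, we need only Galvin's theorem: a bipartite multigraph of maximum degree at most $k$ is $k$-edge-choosable.

In Section~\ref{sec:heavy} we bound the multiplicities in a minimal counterexample. In Section~\ref{sec:slide} we build a set of edges that is almost closed under moves of the uncolored edge. Sections~\ref{sec:cores} and~\ref{sec:big} compare the moves leaving an edge with those entering it. In Section~\ref{sec:final} we show that the two can balance only along a thick path, which an exact count rules out.

\section{Heavy edges and heavy triangles}
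\label{sec:heavy}

For an edge $e$, let $N(e)$ be the set of other edges that share an end with $e$, and let $N[e]=N(e)\cup\{e\}$. Let $E(x)$ be the set of edges at $x$, and $E(xy)$ the set of edges joining $x$ and $y$. A \emph{triangle} is the set of all edges on three given vertices. A \emph{clique} is a set of pairwise adjacent edges, so each clique lies in some $E(x)$ or in a triangle.

Let $k$ be large and put $s=\lfloor(k+2)/5\rfloor$. Through the proof of Theorem~\ref{thm:main}, we fix a graph $G$ and lists $L(e)$ of size $k$ such that
\begin{itemize}
\item every clique has at most $k$ edges, and $|N(e)|\le k+s-1$ for every edge $e$;
\item $G$ has no $L$-edge-coloring, but $G-e$ has one for every edge $e$.
\end{itemize}
We aim for a contradiction. Our first lemma is a variant of the argument of Erd\H os, Rubin, and Taylor~\cite{ERT} for multipartite graphs with parts of size two. Similar lemmas appear in~\cite{CRlist}.

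\begin{lem}\label{pairs}
Let $H$ be an $n$-vertex graph with $t$ disjoint pairs of nonadjacent vertices. Suppose each unpaired vertex has a list of size at least $n-t$, each paired vertex has a list of size at least $t$, and the two list sizes in each pair sum to at least $n$. Then $H$ is colorable from these lists.
\end{lem}
\begin{proof}
If the lists of some pair share a color, use it on that pair, delete it from the other lists, and apply induction. Otherwise Hall's condition holds. Indeed, a vertex set that contains a pair sees $n$ colors. A set that contains no pair has at most $n-t$ vertices, and at most $t$ if all of them are paired.
\end{proof}

\begin{lem}\label{heavy}
Every multiplicity in $G$ is at most $2s-1$, and every triangle has at most $4s-1$ edges.
\end{lem}
\begin{proof}
Put $\sigma(e)=|N[e]|-k$. By minimality, $1\le\sigma(e)\le s$. If we color all edges outside a nonempty set $H$, then each $e\in H$ keeps at least $|N[e]\cap H|-\sigma(e)$ colors.

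Suppose $\mu=|E(xy)|\ge2s$, and put $t=\sigma(xy)$. The set $E(x)\cup E(y)$ has $k+t$ edges and no clique larger than $k$. By K\H onig's theorem it contains $t$ disjoint nonadjacent pairs, each with one edge at $x$ and one at $y$. Let $H$ consist of $E(xy)$ and these pairs, so $n=\mu+2t$. Edges of $E(xy)$ keep $n-t$ colors, and paired edges keep $\mu+t-s\ge n/2$. Lemma~\ref{pairs} now colors $G$, a contradiction.

Suppose a triangle on vertices $1,2,3$ has $\mu\ge4s$ edges. For $\{i,j,l\}=\{1,2,3\}$, let $\mu_i$ be the multiplicity opposite $i$, and let $r_i$ count the edges at $i$ outside the triangle. The edges opposite $i$ have $\sigma$ equal to $\sigma_i=\mu+r_j+r_l-k$. Note that $\mu-\mu_i\ge2s+1$. Choose integers $t_i$ with
\[0\le t_i\le\min\{\mu_i,r_i\}\qquad\text{and}\qquad t_j+t_l\ge\sigma_i,\]
minimizing $t=t_1+t_2+t_3$. A choice exists because $r_j+r_l\ge\sigma_i$ (as $\mu\le k$), $\mu_j+r_l\ge\sigma_i$ (as $d(j)\le k$), and $\mu_j+\mu_l\ge\sigma_i$.

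We claim that $\mu-\mu_i\ge s+t_j+t_l$. This is clear unless $t_j+t_l\ge s+2$. In that case minimality gives $t_j,t_l\le s$, so both are positive, and then $t_i+t_j=\sigma_l$ and $t_i+t_l=\sigma_j$. Also $t_i=\min\{\mu_i,r_i\}$, since otherwise we could raise $t_i$ and lower both $t_j$ and $t_l$. If $t_i=r_i$, then $t_j+t_l=\sigma_i+\mu-k\le s$, which is false. So $t_i=\mu_i$ and $s+t_j+t_l\le3s-2\mu_i$, proving the claim.

For each $i$, pair $t_i$ outside edges at $i$ with $t_i$ edges opposite $i$. Let $H$ consist of the triangle and these outside edges, so $n=\mu+t$. Triangle edges keep $\mu\ge t$ colors, and an outside edge at $i$ keeps $\mu-\mu_i+t_i-s\ge t$. Again Lemma~\ref{pairs} colors $G$.
\end{proof}

\section{Sliding colors}
\label{sec:slide}

A \emph{state} is an $L$-edge-coloring of $G-v$ for some edge $v$, its \emph{hole}. In a state, a color is \emph{free} at an edge $e$ if it lies in $L(e)$ and appears nowhere on $N[e]$. No color is ever free at the hole. An edge $u\in N(e)$ is an \emph{option} of $e$ if its color lies in $L(e)$ and appears on no other edge of $N(e)$. A \emph{slide} moves the color of an option $u$ of the hole onto the hole, and $u$ becomes the new hole.

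\begin{lem}\label{hole}
Suppose $\theta$ neighbors of the hole $v$ have colors outside $L(v)$. Then $v$ has at least $k-s+1+\theta\ge4s-1+\theta$ options. Any set of neighbors of $v$ that are not options and have distinct colors has size at most $s-1$.
\end{lem}
\begin{proof}
All $k$ colors of $L(v)$ appear on $N(v)$. If there are $j$ options, then $j+2(k-j)+\theta\le k+s-1$. If we delete from $N(v)$ a set as in the second statement, then all $k$ colors still appear.
\end{proof}

Put $\eps=1/\log k$. The \emph{mass} of a set $X$ is $m(X)=|X|/s$. We abbreviate $m(E(x))$ to $m(x)$ and $m(E(xy))$ to $m(xy)$. We write $A\lesssim B$ for $A\le B+O(\eps^2)$. A set is \emph{negligible} if its mass is $O(\eps^2)$, and \emph{few} means at most $(\log k)^{O(1)}$. Thus $m(N[e])\lesssim6$, $m(x)\lesssim5$, and $m(xy)<2$, and every triangle has mass less than $4$.

A vertex $x$ is \emph{big} if $m(x)\ge4+\eps$, and \emph{huge} if $m(x)\ge5-\eps$. The bounds above show that no two big vertices are adjacent. An edge is \emph{plain} if it has no big end. By Galvin's theorem $G$ is not bipartite, so it has a plain edge $e_0$.

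Fix a state $\vph$ with hole $e_0$. Unless another state is under discussion, colors refer to $\vph$. We draw an \emph{arc} $v\to u$ if $u$ is an option of $v$ in $\vph$. We write $N^+$ and $N^-$ for out- and in-neighborhoods in this digraph on $E(G)$.

Put $\tau=\eps^4s$. For a clique $C$, let
\[B_0=\{u\in C: m(N^-(u)\cap C)\ge1+\eps/2\},\qquad
B_{i+1}=B_i\cup\{u\in C:|N^-(u)\cap B_i|\ge\tau\}.\]
The \emph{core} $B(C)$ is the first $B_j$ with $|B_{j+1}\setminus B_j|<\tau$. Here $j\le k/\tau$, and at most $2k\tau$ arcs go from $B(C)$ to $C\setminus B(C)$. A core edge is \emph{inner} if its out-neighbors in $C\setminus B(C)$ have mass at most $\eps^2$. The core edges that are not inner form a negligible set.

Next we protect some free colors from being used up. Consider each huge vertex $x$ for which the edges of $B(E(x))$ having a free color have mass at least $\eps^2$. \emph{Select} $\lceil\log^{10}k\rceil$ of these edges. We can do this so that every vertex meets few selected edges: spread each selection evenly over its candidates, and use the integrality of flows. For each selected edge $xy$, choose one of its free colors and call it \emph{protected} at $y$.

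In a sequence of slides starting from $\vph$, a slide that takes the hole from $v$ to $u$ is \emph{ordinary} if $v\to u$, the color moved is $\vph(u)$, this color is not protected at an end of $v$, and it was not moved in the preceding $\log^9k$ slides.

We now define sets $W_0\subseteq W_1\subseteq\cdots$ of edges. Each member $v$ has a sequence of slides $\Sigma_v$ that ends in a state $\psi_v$, whose hole has the same ends as $v$. We begin with $W_0=\{e_0\}$ and the empty sequence. An \emph{extension} of $\Sigma_v$ is defined as follows.
\begin{itemize}
\item If $v$ is plain, it is a single ordinary slide.
\item If $v$ has a big end $x$, it consists of at most $\log^5k$ ordinary slides within $E(x)$, followed by one slide that takes the hole out of $E(x)$. Unless $x$ is huge, this last slide must be ordinary or move the color $\vph(v)$.
\end{itemize}
An extension \emph{reaches} $u$ if its last slide moves $\vph(u)$ and the new hole has the same ends as $u$. To form $W_{i+1}$, add to $W_i$ every new edge $u$ that is reached by an extension of some $\Sigma_v$ with $v\in W_i$. Let $\Sigma_u$ be one such extended sequence.

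Let $n$ be least with $|W_{n+1}|\le(1+\eps)|W_n|$, and put $W=W_n$ and $h=\lceil\log^3k\rceil$. Slides belonging to a sequence $\Sigma_v$ with $v\in W_{n-h}$ are \emph{old}, and all others are \emph{recent}. (If $n<h$, no slide is old.) A sequence $\Sigma_v$ with $v\in W$ has fewer than $\log^9k$ recent slides, even after one more extension. Let $Z$ be the set of edges involved in old slides. By the choice of $n$,
\[|Z|\le k(1+\eps)^{-h}|W|.\]
A vertex is \emph{far} if its distance from $Z$ exceeds $100$. An edge of $W$ is \emph{retained} if it is plain with both ends far, or if it has a far big end. Since $(1+\eps)^h$ grows faster than every power of $k$,
\begin{equation}\label{closed}
\text{all but $O(\eps|W|)$ edges of $W_{n+1}$ are retained.}
\end{equation}
From now on we work only within distance $50$ of retained edges, so we never meet $Z$. This is a tacit hypothesis of every lemma below.

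\begin{lem}\label{history}
Consider a color $\alpha$ and a sequence $\Sigma_v$ with $v\in W$, possibly followed by one extension.
\begin{enumerate}
\item[(a)] Among the recent slides that move $\alpha$, only the first can be ordinary. If it is, call the edge that receives $\alpha$ the \emph{root}. If $\alpha$ ever appears at a non-huge vertex that lacks it in $\vph$, then that vertex is an end of the root. If $\alpha$ disappears from a non-big vertex, it never returns there.
\item[(b)] Suppose the last slide moves $\alpha$ onto an edge $xy$ with $x$ big, and $g=yw$ has $\vph(g)=\alpha$ and $w\ne x$. Then $g\in W_{n+1}$.
\item[(c)] If $v$ is plain, then the hole of $\psi_v$ is $v$ itself.
\end{enumerate}
\end{lem}
\begin{proof}
(a) The first statement follows from the definition of an ordinary slide. Any other slide takes the hole out of $E(x)$ for some big $x$, and only $x$ can gain its color. Moreover, $x$ is huge or has that color in $\vph$. This gives the remaining statements.

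(b) By (a), the color $\alpha$ is present at $y$ throughout. So some slide moves it from $E(yw)$ to $E(y)\setminus E(yw)$. As $y$ is not big, that slide ends an extension, and this extension reaches $g$.

(c) We may assume $v\ne e_0$. Some slide of $\Sigma_v$ takes $\vph(v)$ off $v$. It ends an extension that reaches $v$, so it is the last slide of $\Sigma_v$.
\end{proof}

A state is \emph{recorded} if it occurs along a sequence as in Lemma~\ref{history}. It is \emph{near} if it arises from a recorded state by few further slides, and its hole is then \emph{visited}. Each argument below chains only a bounded number of such sequences, so all implied constants are absolute.

A color is \emph{fresh} for a near state $\psi$ if, outside $Z$, it appears on the same edges in $\psi$ as in $\vph$. An edge $u$ is fresh if $\vph(u)$ is. All but few colors are fresh. The hole can slide along any directed path whose later edges are fresh and have distinct colors. An arc $p\to u$ is \emph{real} if $u$ is fresh for some recorded state with hole $p$. In particular, ordinary slides in extensions follow real arcs.

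\begin{lem}\label{visited}
Let $v$ be a visited edge.
\begin{enumerate}
\item[(a)] $m(N^+(v))\gtrsim4+m(\{u\in N(v):\vph(u)\notin L(v)\})$.
\item[(b)] If $X\subseteq N[v]\setminus N^+(v)$ has distinct colors, for example if $X$ is a clique, then $m(X)\lesssim1$.
\item[(c)] If $x$ is an end of $v$, then $m(N^+(v)\setminus E(x))\gtrsim5-m(x)$.
\end{enumerate}
\end{lem}
\begin{proof}
Take a near state with hole $v$ and ignore the colors that are not fresh. Parts (a) and (b) follow from Lemma~\ref{hole}. For (c), each color of $L(v)$ that is absent at $x$ appears on an option outside $E(x)$.
\end{proof}

\section{Cores and plain edges}
\label{sec:cores}

A visited edge has out-neighbors of mass about $4$ or more. In this section we show that the real arcs into a plain edge have mass about $4$ or less. We begin by showing that the hole can move freely in a core.

\begin{lem}\label{core}
Let $\psi$ be a near state with hole $v$, and let $C\subseteq N[v]$ be a clique.
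\begin{enumerate}
\item[(a)] The hole can be moved to any fresh $u\in B(C)$ along a directed path of at most $\log^5k$ fresh edges of $C$. If $\psi=\psi_e$ for some $e\in W$, then for all but few $u\in B(C)$ these slides can be chosen to be ordinary.
\item[(b)] If $m(C)\ge2+\eps$, then $m(B(C))\gtrsim m(C)-1$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) We build the path backward from $u$. An edge of $B_{i+1}\setminus B_i$ has at least $\tau$ in-neighbors in $B_i$. By Lemma~\ref{visited}(b), an edge of $B_0$ has at least $\tau$ in-neighbors in $N^+(v)\cap C$. So we can always pick a fresh unused predecessor, and we arrive at $v$ within $k/\tau+2$ steps.

Call an arc \emph{barred} if the color of its head is protected at an end of its tail. Each edge is the tail of few barred arcs, so few edges of $C$ receive more than $\tau/2$ barred arcs from $C$. Avoid these edges, the heads of barred arcs from $v$, and the colors moved in the last $\log^9k$ slides. The same construction then works with no barred arcs, and its slides are ordinary.

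(b) Let $Y_i$ be the set of last edges of directed paths from $v$ that use between $1$ and $i$ further edges, all fresh and in $C$. For some $i\le k/\tau+1$ we have $|Y_{i+1}\setminus Y_i|\le\tau$. Each edge of $Y_i$ is visited, so its out-neighbors in $Y_i$ have mass $\gtrsim m(C)-1\ge1+\eps$. Averaging in-degrees over $Y_i$ gives $m(B_0)=\Omega(\eps)$. Hence some inner core edge is fresh, and so visited. Apply Lemma~\ref{visited}(b) to it.
\end{proof}

\begin{lem}\label{split}
Let $u$ and $q$ be fresh for a near state with hole $p$, and suppose $p\to u$ and $q\to u$. If $u\to q$, or if $u\in C$ and $q\in B(C)$ for some clique $C$, then $q\in N[p]$.
\end{lem}
\begin{proof}
Otherwise, sliding the hole to $u$ makes $\vph(u)$ free at $q$. We then move the hole to $q$, either directly or by Lemma~\ref{core}(a), without moving $\vph(u)$ again. This colors $G$.
\end{proof}

\begin{lem}\label{corner}
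For distinct vertices $x,y,z$, put $S=E(xy)\cup E(xz)$, $X=E(x)\setminus S$, and $Y=E(yz)$. Suppose $m(S)\ge2+\eps$ and $Y$ contains a visited edge.
\begin{enumerate}
\item[(a)] We have $m(x)\lesssim4$.
\item[(b)] If $X$ also contains a visited edge, then $m(S)+2m(U)\lesssim4$ for every $U\subseteq X\cup Y$ with distinct colors.
\end{enumerate}
\end{lem}
\begin{proof}
Put $B=B(S)$, and for (a) put $U=X$. Take a near state with hole $p\in Y$. Suppose $f\to q$ for fresh edges $f\in B$ and $q\in X$. Then $q$ is visited, by way of $f$. By Lemma~\ref{visited}(b), the nonadjacent edges $p$ and $q$ have a common fresh out-neighbor $u\in S-f$. Move the hole from $p$ to $u$, then to $f$, and then to $q$. Now $\vph(u)$ is free at the hole, a contradiction. In case (b), the same argument applies with $X$ and $Y$ exchanged.

So apart from a negligible set, the edges of $B$ are visited and have only negligibly many out-neighbors in $(S\setminus B)\cup X$, and in case (b) also in $Y$. Call such edges \emph{good}. They exist by Lemma~\ref{core}(b). Since $S\cup U$ has distinct colors,
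\[m(S\setminus B)+m(U)\lesssim1.\]
If the good edges in $E(xz)$ have mass less than $\eps^2$, then $m(xz)+m(U)\lesssim1$. In that case $m(S)+2m(U)\lesssim4$, and we are done. By symmetry, we may assume that each of $E(xy)$ and $E(xz)$ contains good edges of mass at least $\eps^2$.

Suppose a visited edge $g$ at $y$ lies outside the triangle $xyz$. Choose a good $f\in E(xz)$ that is fresh for a near state with hole $g$. By Lemma~\ref{split}, no fresh out-neighbor of $g$ in $E(xy)$ lies in $N^+(f)$. These out-neighbors have mass $\gtrsim m(xy)-1$, so Lemma~\ref{visited}(b) at $f$ gives
\begin{equation}\label{half}
m(xy)+m(U)\lesssim2.
\end{equation}

By Lemmas~\ref{heavy} and~\ref{hole}, the hole $p$ has an option outside the triangle, say at $y$. So \eqref{half} holds, and adding $m(xz)<2$ proves (a). In case (b), apply (a) and Lemma~\ref{visited}(c) to good edges in $E(xy)$ and in $E(xz)$. This gives visited edges outside the triangle at both $y$ and $z$. Now add \eqref{half} to its counterpart for $xz$.
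\end{proof}

\begin{lem}\label{indegree}
Let $u$ be a visited plain edge, and let $K$ be a set of tails of real arcs to $u$. Then $m(K)\le4+O(\eps)$.

Let $\pi s$ be the number of colors that appear twice on $K$. If $m(K)\ge4-\delta$ and $\pi\le\delta$, where $\delta\ge\eps$, then $m(K\setminus E(z))=O(\delta)$ for some vertex $z$.
\end{lem}
\begin{proof}
First suppose that $K+u$ is a clique. Both statements are clear if its edges have a common end. Otherwise it lies in a triangle $xyz$ and meets all three sides, so $m(K)<4$. Let $xy$ be a heaviest side. A hole on this side has an option outside the triangle, say at $x$. Assume $m(K)\ge4-\delta$. If $m(xy)+m(xz)\ge2+\eps$, then Lemma~\ref{corner}(b) with $U=E(yz)$ gives $m(yz)\lesssim\delta$. Otherwise $m(xy)\ge m(yz)\ge2-\delta-\eps$, so $m(xz)\le\delta+2\eps$. Either way, one side has mass $O(\delta)$, as required.

Now write $u=xy$, and suppose $K$ contains nonadjacent edges $p=xw$ and $q=yz$. Put $M=K\cap N^+(u)$. By Lemma~\ref{visited}(b), we have $\pi\lesssim1$ and $m(K\setminus M)\lesssim1+\pi$. If $m(M)\le2+2\eps$, then $m(K)\le3+\pi+O(\eps)$. This gives the first statement, and the hypotheses of the second force $\delta=\Omega(1)$, making it trivial.

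So assume $m(M)>2+2\eps$. By Lemma~\ref{split}, each edge of $K$ is adjacent to all but few edges of $M$. Applying this to $p$ and $q$ shows that all but few edges of $M$ lie in $E(xy)\cup E(xz)\cup E(yw)$. Edges in the last two sets are nonadjacent, so one of those sets contains few edges of $M$. By symmetry, say it is $E(yw)$. Then $m(M\cap E(xz))\ge\eps$, so every edge of $K$ meets $x$ or $z$.

In the notation of Lemma~\ref{corner}, we now have $m(S)\ge2+\eps$ and $K\subseteq S\cup X\cup Y$, with $p\in X$ and $q\in Y$. Let $U$ contain one edge of each color on $K\setminus S$. Then $\pi\le m(U)$ and
\[m(K)\le m(S)+m(U)+\pi\lesssim4-m(U)+\pi.\]
This proves the first statement. Under the hypotheses of the second, it gives $m(K\setminus S)=m(U)+\pi=O(\delta)$.
\end{proof}

\section{Big vertices}
\label{sec:big}

An edge at a big vertex may have in-neighbors of mass more than $4$, so we treat all the edges at such a vertex together. The idea is that a hole entering $E(x)$ removes a color from $x$, and this opens many ways out.

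Let $x$ be a far big vertex with $W\cap E(x)\ne\emptyset$. The edges of $W\cap E(x)$ are its \emph{entries}. Write $c=m(x)=4+a$, so that $\eps\le a\lesssim1$, and put $B=B(E(x))$. Let $D$ be the set of edges in $E(x)$ that receive a real arc from outside $E(x)$, and put $T=B\setminus D$. For an entry $e$, let
\[T_e=\{f\in T-e: f\not\to e\},\qquad
\ell(e)=\begin{cases}1&\text{if }e\in D,\\ 1/2&\text{otherwise.}\end{cases}\]
Finally, put $I=\frac1s\sum_e\ell(e)$, where the sum is over the entries of $x$.

\begin{lem}\label{bigcore}
We have $m(E(x)\setminus T)\lesssim\frac53$ and $I\lesssim2$. Every entry $e$ satisfies $m(T_e)\gtrsim\frac13+a$, and if $e\in D$, then $m(T_e)\gtrsim\frac43+a$.
\end{lem}
\begin{proof}
Let $p,p'\notin E(x)$ be holes of recorded states. Let $O_p$ be the set of fresh out-neighbors of $p$ in $E(x)$, and define $O_{p'}$ likewise. Then $O_p\subseteq D$, and the rest of $N(p)\cap E(x)$ has mass $\lesssim1$. In particular,
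\begin{equation}\label{TN}
m(T\cap N(p))\lesssim1.
\end{equation}

\claim{1}{$m(B\setminus N(p))\gtrsim c-2$ and $m(B\setminus(N(p)\cup N(p')))\gtrsim c-3$.}
Lemma~\ref{corner}(a) gives $m(N(p)\cap E(x))<2+\eps$, while $m(B)\gtrsim c-1$. So there is a fresh inner edge $q\in B\setminus N(p)$. By Lemma~\ref{split}, it has no out-neighbor in $O_p$. Hence $m((E(x)\setminus B)\cup O_p)\lesssim1$, which gives the first bound. Applying this bound to both $p$ and $p'$ shows that $B\setminus(N(p)\cup N(p'))$ has mass $\gtrsim c-4\ge\eps$. So we can choose $q$ in this set, fresh for both states. Now $m((E(x)\setminus B)\cup O_p\cup O_{p'})\lesssim1$, which gives the second bound.

\claim{2}{The set $F=E(x)\setminus T$ has $m(F)\lesssim\frac53$.}
Say that $q$ \emph{misses} $u$ if $q\not\to u$. All but few edges of $B$ are visited, and so miss only mass $\lesssim1$ in $E(x)$. For each $u\in D$, fix a real arc $p_u\to u$ from outside $E(x)$. By Lemma~\ref{split}, all but few edges of $B\setminus N(p_u)$ miss $u$. Recall also that at most $2k\tau$ arcs go from $B$ to $E(x)\setminus B$.

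Suppose $m(N(p_u)\cap E(x))\le1.6$ for all $u\in D$. Put $\beta=m(B)$ and $\nu=c-\beta\lesssim1$. Counting misses by edges of $B$ gives $\beta\nu+(\beta-1.6)\,m(D\cap B)\lesssim\beta$. Thus
\[m(F)=\nu+m(D\cap B)\lesssim1+\frac{1.6(1-\nu)}{c-1.6-\nu}\lesssim\frac53.\]
Otherwise some $p=p_u$ has $m(N(p)\cap E(x))>1.6$, so $t=m(O_p)\gtrsim0.6$. This time count misses by edges of $B\setminus N(p)$. All but few of them miss all of $O_p$. By Claim~1, every other edge of $D$ is missed by a fraction $\gtrsim\frac{c-3}{c-1.6}\ge\frac1{2.4}$ of them. Hence $t+(m(F)-t)/2.4\lesssim1$, which gives $m(F)\lesssim1.56$.

\claim{3}{For each entry $e$ there are holes $p,p'\notin E(x)$ of recorded states such that all but few edges of $N^-(e)\cap B$ lie in $N(p)\cup N(p')$. If $e\in D$, we can take $p=p'$.}
If $e\in D$, take $p_e$. In general, write $e=xy$ and $\alpha=\vph(e)$. The last slide of $\Sigma_e$ moves $\alpha$ from $E(xy)$ to an edge $p\in E(y)\setminus E(x)$, so $\alpha$ is absent at $x$ in $\psi_e$. Let $q=xz\in N^-(e)\cap B$ be fresh, with $z\ne y$. The hole can be moved to $q$, so $\alpha$ is present at $z$ in $\psi_e$. But $\alpha$ is absent at $z$ in $\vph$, and $z$ is not big. By Lemma~\ref{history}(a), $z$ is an end of the root for $\alpha$. The root is not in $E(xz)$, since it would then have taken $\alpha$ from $e$, removing $\alpha$ from $y$ for good. So we let $p'$ be the root. If there is no such $q$, we let $p'=p$.

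\medskip
By Claims~1 and~3, each entry $e$ is missed by edges of $B$ of mass $\gtrsim\ell(e)c/2$. Counting misses gives $Ic/2\lesssim c$, so $I\lesssim2$. By Claim~2, $m(T)\gtrsim\frac73+a$. The bounds on $T_e$ now follow from Claim~3 and~\eqref{TN}.
\end{proof}

Let $e^*$ be an entry of $x$ that was added to $W$ earliest. Along $\Sigma_{e^*}$ the hole enters $E(x)$ only at the last slide. So every color absent at $x$ in $\vph$ is still absent there in $\psi_{e^*}$. It follows that
\begin{equation}\label{nofree}
\text{if $x$ is huge, then the edges of $B$ with a free color in $\vph$ have mass less than $\eps^2$.}
\end{equation}
Indeed, otherwise some selected edge $xy$ is fresh for $\psi_{e^*}$. Its protected color is absent at $x$. It is also absent at $y$, because only an ordinary slide could bring it there. Moving the hole to this edge colors $G$.

We now send charge between edges by four rules. Rules (R2)--(R4) apply at every far big vertex $x$ that has an entry. An edge of $B$ is \emph{accessible} from an entry $e$ if Lemma~\ref{core}(a) moves the hole of $\psi_e$ there by ordinary slides; we fix one such route.
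\begin{enumerate}
\item[(R1)] A retained plain edge $v$ sends $1$ to each edge reached by an extension of $\Sigma_v$.
\item[(R2)] If an entry $e$ receives charge by (R1), fix a recorded state with hole $e$. Then $e$ returns $1$ to each fresh $v\in N^+(e)$ from which it received charge by (R1).
\item[(R3)] Let $f\in T$ be accessible from $e^*$, and let $g\in N(f)$ have a color that lies in $L(f)$ and is absent at $x$. If $x$ is huge, then $f$ sends $a/2$ to $g$. Otherwise $f$ sends $1$ to $g$, provided that the further slide to $g$ is ordinary.
\item[(R4)] Let $e$ be an entry, and let $f\in T_e$ be accessible from $e$, with $\vph(e)\in L(f)$. Since $f\not\to e$, a second neighbor $g$ of $f$ has color $\vph(e)$. Then $f$ sends $a/2$ to $g$.
\end{enumerate}
Every transfer of $1$ follows a real arc. We call the transfers of $a/2$ \emph{forced}. For a forced transfer from $f$ to $g$, the color $\vph(g)$ is absent at $x$ when the hole arrives at $f$. It is not free, so sliding it onto $f$ completes an extension. By Lemma~\ref{history}(b), all charge goes to edges of $W_{n+1}$. An edge makes at most one transfer to any given neighbor. The definition of $T$ also gives the following.
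\begin{equation}\label{oneway}
\parbox{0.85\textwidth}{If $v$ is the hole of a recorded state, then few edges of $N^+(v)$ lie in the sets $T$ of big vertices that are not ends of $v$.}
\end{equation}

\begin{lem}\label{bigsurplus}
If $x$ has $j$ entries, then the charge sent by $E(x)$ exceeds the charge received by these entries by at least $js/20$.
\end{lem}
\begin{proof}
An entry $e=xy$ receives charge only from the clique $E(y)\setminus E(x)$. Suppose it receives a transfer of $1$. Then $e\in D$, and $e$ is the hole of a recorded state. The senders outside $N^+(e)$ have mass $\lesssim1$. By~\eqref{oneway}, all but few of the other senders are plain and are repaid by (R2). If instead all transfers to $e$ are forced, apply~\eqref{oneway} and Lemma~\ref{visited}(b) to the hole of $\psi_e$. Again the senders have mass $\lesssim1$, and now each sends $\lesssim\frac12$. So after the repayments of (R2), the entries receive at most $(1+O(\eps))Is^2$ in total.

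For $f\in T$, the number of colors of $L(f)$ absent at $x$ is exactly
\[k-d(x)+|\{e\in E(x):\vph(e)\notin L(f)\}|,\]
and $k-d(x)\ge0$. Discard a negligible set of edges $f$. If $x$ is huge, then by~\eqref{nofree} each of these colors gives a transfer by (R3). If $x$ is not huge, then all but few of them do, and we deduct the exceptions from the term $k-d(x)\ge\eps s-2$.

Thus, for each entry $e$ and all but negligibly many $f\in T_e$, the pair $(e,f)$ accounts for its own transfer of at least $a/2$. This is by (R4) if $\vph(e)\in L(f)$, and by (R3) otherwise. If $x$ is not huge, each remaining $f$ sends a further $(1-a-O(\eps^2))s$. If $x$ is huge, then $1-a\le\eps$. Lemma~\ref{bigcore} gives $m(T)\ge(\frac76+\frac a2-O(\eps^2))I$. So in both cases the charge sent by (R3) and (R4), divided by $Is^2$, is at least
\[(1-a)\left(\frac76+\frac a2\right)+\frac a2\min\set{\frac43+a,\ \frac23+2a}-O(\eps).\]
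The main term equals $\min\{\frac76,\ \frac76-\frac a3+\frac{a^2}2\}$, which is at least $\frac{10}9$. Hence the excess is at least $Is^2/10\ge js/20$.
\end{proof}

\begin{lem}\label{plainload}
Each retained plain edge sends at least $(4-O(\eps))s$ and receives at most $(4+O(\eps))s$.
\end{lem}
\begin{proof}
Let the edge be $u=yw$, and put $\alpha=\vph(u)$. The first bound follows from Lemmas~\ref{history}(c) and~\ref{visited}(a). Let $K$ be the set of edges that send $1$ to $u$. By Lemma~\ref{indegree}, we may assume that $u$ receives a forced transfer. By~\eqref{oneway}, the senders of forced transfers at each end of $u$ have mass $\lesssim1$. Let $H$ be the set of edges in $K$ that have a huge end. These send by (R2), so $H\subseteq N^+(u)$.

Suppose $m(H)\ge\eps$. By symmetry, at least half of $H$ lies in $E(w)$. Choose a huge vertex $z$ maximizing $|H\cap E(wz)|$. An edge at $y$ that avoids both $w$ and $z$ is nonadjacent to at least half of $H\cap E(w)$. So Lemma~\ref{split} gives $K\subseteq E(w)\cup E(z)$. Now $m(E(w)\setminus E(z))\lesssim1+\eps$, and $m(K\cap E(z))\lesssim\frac53$ by Lemma~\ref{bigcore}. Adding the forced transfers, $u$ receives at most $(\frac{11}3+O(\eps))s$.

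So assume $m(H)<\eps$. Say $u$ receives a forced transfer from $f=xy$, and choose $f$ with $m(x)=4+a$ maximum. If $\alpha$ is present at $x$, then $K\cap E(xy)=\emptyset$. Otherwise $x$ is huge and $K\cap E(xy)\subseteq H$. Since $m(E(y)\setminus E(x))\lesssim2-a$, the edges at $y$ send at most $(2-a+\frac a2+O(\eps))s$ to $u$.

The remaining senders lie in $E(w)\setminus E(y)$, and those outside $N^+(u)$ have mass $\lesssim1$. So it suffices to prove $m(M)\lesssim1$, where
\[M=\{q=wz: z\ne y,\ z\text{ is not huge},\ u\to q,\ q\to u\}.\]
Consider the sequence behind the forced transfer, which ends by moving $\alpha$ onto $f$. By Lemma~\ref{history}(a), $\alpha$ stays at $y$ throughout. Let $r$ be the root for $\alpha$, if there is one. We show that $M$ has few edges, or else that all but few of them lie in $N(r)\setminus N^+(r)$. Lemma~\ref{visited}(b) then finishes the proof.

Suppose the slide that first takes $\alpha$ off $u$ is not ordinary. Just after it, the hole is $u$ and $\alpha$ is absent at $w$. For fresh $q=wz\in M$, the color $\alpha$ cannot be free at $q$, so $r$ exists and has $z$ as an end. The root took $\alpha$ along an arc to an edge other than $u$, so $u\notin N[r]$. Apply Lemma~\ref{split} to the state just before that slide, for which $u$ is fresh. It shows that few edges of $M$ lie in $N^+(r)$.

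Suppose instead that the slide is ordinary, so $r\to u$ and $r\in E(y)$. By Lemma~\ref{split}, all but few edges of $M$ are adjacent to $r$. If $r$ has a huge end, none is, and $M$ has few edges. Otherwise $r\ne f$, since $f\to u$ would imply that $x$ is huge. So a later slide, which is not ordinary, moves $\alpha$ from $r$ to an edge $x'y$, where $x'$ is big and either is huge or has $\alpha$ in $\vph$. Just after that slide, the hole is $r$, and by Lemma~\ref{history}(a) the color $\alpha$ is free at every edge of $M$. Hence no fresh edge of $M$ lies in $N^+(r)$.
\end{proof}

\section{The List $\frac56$-Theorem}
\label{sec:final}

The last two lemmas leave room for only one structure, a path whose multiplicities are close to $2s$. We now find such a path and apply the exact count of Lemma~\ref{hole} to it.

\begin{thm}[List $\frac56$-Theorem]\label{thm:main}
There is a constant $\Delta_0$ such that every line graph $Q$ with $\Delta(Q)\ge\Delta_0$ satisfies
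\[\chi_\ell(Q)\le\max\set{\omega(Q),\frac{5\Delta(Q)+8}{6}}.\]
\end{thm}
\begin{proof}
Let $k$ be the floor of the right side. Then $6k\ge5\Delta(Q)+3$, so $\Delta(Q)\le k+s-1$. If the theorem is false, then passing to minimal uncolorable subgraphs gives $G$ and $L$ as in Section~\ref{sec:heavy} for arbitrarily large $k$. We let $k\to\infty$, and \emph{almost all} means all but $o(|W|)$.

By~\eqref{closed}, the edges that are not retained receive $O(\eps s|W|)$ in total. Total charge sent equals total charge received, so Lemmas~\ref{bigsurplus} and~\ref{plainload} have three consequences. There are $O(\eps|W|)$ entries. The edges at big vertices send $O(\eps s|W|)$ in total. And almost all $u\in W$ are \emph{balanced}, meaning that $u$ is retained and plain, $m(N^+(u))=4+o(1)$, and the set $K(u)$ of edges sending to $u$ by (R1) has mass $4+o(1)$. Each edge is involved in $O(s)$ transfers, so any $o(|W|)$ exceptional edges are involved in only $o(s|W|)$.

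\claim{1}{For almost all $u\in W$, only $o(s)$ colors appear twice on $K(u)$.}
Let $u=xy$ be balanced, and let $f\in E(x)$ and $g\in E(y)$ be distinct members of $K(u)$ with the same color $\gamma$. By Lemma~\ref{visited}(a) and the remark above, we need only count the cases in which $\gamma\in L(u)$ and both $f$ and $g$ are balanced. The sets $K(f)$ and $K(g)$ are disjoint and have total mass $8+o(1)$, so they do not both lie in $N[u]$. By symmetry, say $K(f)\not\subseteq E(x)$.

Fix $p\in K(f)\setminus E(x)$, depending only on $f$ and $x$. Since $p\to f$ and $g$ also has color $\gamma$, we have $p\notin E(y)$. Suppose $u$ is fresh for $\psi_p$. Slide the hole from $p$ to $f$ and then to $u$. Now $g$ is an option, so slide to $g$. There $\vph(u)$ is free, a contradiction. So each pair $(f,x)$ occurs with few edges $u$, which proves the claim.

\medskip
By Lemma~\ref{indegree}, almost every $u\in W$ has a \emph{center}, that is, a vertex $z$ with $m(K(u)\setminus E(z))=o(1)$. A center meets plain edges, so $m(z)=4+o(1)$. If $u$ is incident to its center $z$, then $u\in B(E(z))$.

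\claim{2}{Almost every $v\in W$ has the following property, for both ways of naming its ends $x$ and $y$. The edges of $N^+(v)\setminus E(x)$ with center $y$ have mass at least $1-o(1)$.}
In all but $o(s|W|)$ of the transfers by (R1), the receiver has a center and the sender is incident to it. So for almost every $v$, Lemma~\ref{visited}(c) gives out-neighbors $yw$ with $w\ne x$, of mass at least $1-o(1)$, each having center $x$ or $y$. If the center is $x$, then $m(xy)+m(xw)\ge4-o(1)$. This holds for at most one $w$, and then $m(yw)=o(1)$ by Lemma~\ref{heavy}. The claim follows.

\claim{3}{The graph $G$ has an $L$-edge-coloring.}
Choose a balanced edge $v=x_2x_3$ such that the property in Claim~2 holds for $v$ and for all but $o(s)$ of its out-neighbors. Pick two out-neighbors with the property, neither parallel to $v$: an edge $p=x_1x_2$ with center $x_2$, and an edge $q=x_3x_4$ with center $x_3$. Each $x_i$ is a center, so $m(x_i)=4+o(1)$. Hence $m(x_ix_{i+1})=2+o(1)$ for $i=1,2,3$. By Lemma~\ref{heavy}, we have $x_1\ne x_4$ and $m(x_1x_3)+m(x_2x_4)=o(1)$.

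So we can pick $p'\in N^+(p)\cap E(x_1)$ with center $x_1$, and $q'\in N^+(q)\cap E(x_4)$ with center $x_4$, both nonadjacent to $v$. We make all four choices fresh for $\psi_v$, so all four edges are visited. In $\psi_v$ the hole $v$ has at least $4s-1$ options, and at most $2s-2$ are parallel to $v$. At least $2s+1$ options remain.

Suppose one of them, $f$, is adjacent to neither $p'$ nor $q'$. By symmetry, say $f\in E(x_2)$. Then $f$ is not adjacent to $q$ either. Slide the hole to $f$. The edges $p'$ and $q$ stay fresh, since their colors are absent at $x_2$. The out-neighbors of $p'$ in $E(x_1x_2)$ and those of $q$ in $E(x_2x_3)$ have total mass at least $2-o(1)$. So by Lemma~\ref{visited}(b), one of them is a fresh out-neighbor of $f$. This contradicts Lemma~\ref{split}, because $p'\in B(E(x_1))$ and $q\in B(E(x_3))$.

So by symmetry, at least $s+1$ options of $v$ are adjacent to $p'$. Slide the hole from $v$ to $p$ and then to $p'$. At least $s$ of those options are untouched, and they have distinct colors. By Lemma~\ref{hole}, one of them, $f$, is now an option of $p'$. Slide the hole to $f$. The color just moved is now free at $v$, and $v$ carries the color $\vph(p)$.

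Since $p$ has center $x_2$, all but $o(s)$ edges of $E(x_2x_3)$ have $\vph(p)$ in their lists. By Lemma~\ref{visited}(b), one of these edges is a fresh out-neighbor of $f$. Slide the hole there, and then to the parallel edge $v$. The hole now has a free color. This proves the claim and contradicts the choice of $G$.
\end{proof}

The theorem gives a case of the List Edge Coloring Conjecture. Combined with the greedy bound for small degrees, it also gives a bound for all line graphs.

\begin{cor}
If $Q$ is a line graph with $\Delta(Q)\ge\Delta_0$ and $\chi(Q)\ge\frac{5\Delta(Q)+3}6$, then $\chi_\ell(Q)=\chi(Q)$. Moreover, there is a constant $C$ such that every line graph $Q$ satisfies $\chi_\ell(Q)\le\max\{\omega(Q),\frac56\Delta(Q)+C\}$.
\end{cor}

We need large degree because we discard the colors disturbed by earlier slides. The List Edge Coloring Conjecture and the $\frac56$-Theorem would together remove this hypothesis. Cranston and Rabern~\cite{CR} also proposed extending their theorem to quasi-line graphs, and we expect the list version of that extension to hold as well.

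\begin{conj}
Every quasi-line graph $Q$ satisfies $\chi_\ell(Q)\le\max\{\omega(Q),\frac{5\Delta(Q)+8}{6}\}$.
\end{conj}

\end{document}
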